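# Reducible specializations of Thue polynomials: a short proof without group theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H\in\mathbb Q[T,X]$ be a form of degree $n\ne2,4$ that is not divisible by $T$ and is not a proper power over $\overline{\mathbb Q}$. König proved that $H(t_0,X)-1$ is reducible for only finitely many integers $t_0$, using Siegel's theorem and the classification of finite simple groups. We give a short proof which, after the standard application of Siegel's theorem, uses only Gauss's lemma, Puiseux series and Lagrange interpolation. It also proves Müller's conjecture in its original, slightly stronger form.

## 1. Introduction

**Theorem 1** (König [3]). *Let $H\in\mathbb Q[T,X]$ be homogeneous of degree $n$, not divisible by $T$, and not a proper power over $\overline{\mathbb Q}$. If $H(t_0,X)-1$ is reducible over $\mathbb Q$ for infinitely many $t_0\in\mathbb Z$, then $n\in\{2,4\}$.*

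**Previous work.** Langmann [5, Satz 3.5] proved this for separable forms of odd degree. Müller [7] proved it for all separable forms and for all forms of odd degree. He also showed that degrees $2$ and $4$ are true exceptions, and conjectured the general result.

The only previous proof of Theorem 1 that I know is König's. It uses ramification theory to turn the problem into one about permutation groups generated by an $n$-cycle and a transitive normal subgroup. These groups are analysed by induction over block systems. The induction uses the Feit–Jones list of primitive groups containing an $n$-cycle, which rests on the classification of finite simple groups.

**What is new.** The proof below uses no permutation groups, monodromy or genus formula. Its only deep ingredient is Siegel's theorem, which is also the starting point of [3] and [7]. Some Diophantine input is unavoidable, since Theorem 1 contains Thue's finiteness theorem in degree $3$ and in all degrees at least $5$.

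Siegel's theorem provides a Laurent polynomial $t(z)$ for which $H(t,X)-1$ factors. At a zero of $H(t,X)$, the value of each factor is a unit of $\mathbb C[z,z^{-1}]$, hence a monomial. This forces $t=a(z^m+z^{-m})$ up to scaling $z$, and then forces $t^{n/2}$ to have at most three terms.

One further paragraph gives the conjecture as Müller stated it [7, Conjecture 4.10; Conjecture 5.7 in the arXiv version]. It allows forms such as $2G^3$ with $G\in\mathbb Q[T,X]$, which Theorem 1 excludes.

**Theorem 2.** *Theorem 1 remains true if "not a proper power over $\overline{\mathbb Q}$" is weakened to the following: $H$ is not a proper power in $\mathbb Q[T,X]$ and, if $4\mid n$, then $-4H$ is not a fourth power in $\mathbb Q[T,X]$.*

**Borrowed ideas.** The reduction in Section 2 is classical (see [2] and [7, Proposition 2.1]) and is proved here for completeness. Evaluating factors at points where their product is $-1$ is Schur's trick for the polynomials $\prod(X-a_i)-1$; see [8, Part VIII]. Müller's proof for odd degree already shows, by counting orbits, that the factors have degree $n/2$.

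## 2. The standard reduction

We use the following form of Siegel's theorem ([9]; see also [4, Chapter 8] and [1]).

**Siegel's theorem.** *Let $C$ be an affine curve, defined and irreducible over $\mathbb Q$, with infinitely many integer points. Then its function field is a rational function field $\mathbb Q(y)$, and its coordinate functions have altogether at most two poles in $\mathbb P^1(\mathbb C)$.*

Call $t\in\mathbb C[z,z^{-1}]$ *balanced* if it has poles of the same order $m\ge1$ at $0$ and at $\infty$.

**Lemma.** *Let $f\in\mathbb Q[T][X]$ have constant leading coefficient, and suppose that $f(t_0,X)$ is reducible for infinitely many $t_0\in\mathbb Z$. Then there are $g\in\mathbb Q(y)$ and $\varphi\in\mathbb C(z)$ such that $f(g,X)$ is reducible over $\mathbb Q(y)$ and $t=g(\varphi(z))$ is balanced. In particular, $f(t,X)$ is reducible over $\mathbb C(z)$.*

*Proof.* After scaling $f$ and $X$, we may assume that $f\in\mathbb Z[T][X]$ is monic, of degree $n$ say. For $0<d<n$, consider the affine algebraic set of triples $(T,A,B)$, where $A,B$ are monic polynomials in $X$ of degrees $d$ and $n-d$ with $f(T,X)=AB$. By Gauss's lemma, one of these sets has infinitely many integer points. Each value of $T$ allows only finitely many pairs $(A,B)$. So some $\mathbb Q$-irreducible component is a curve $C$ with infinitely many integer points, on which $T$ is nonconstant.

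By Siegel's theorem, $\mathbb Q(C)=\mathbb Q(y)$, and $T=g(y)$ has one or two poles. The remaining coordinates give a factorization of $f(g,X)$ over $\mathbb Q(y)$.

If $g$ has one pole, move it to $\infty$. Then $g$ is a polynomial, and $g(z+z^{-1})$ is balanced.

Suppose that $g$ has two poles. If both were rational, we could move them to $0$ and $\infty$ over $\mathbb Q$. The two extreme coefficients of the Laurent polynomial $g(y)-t_0$ would then be independent of $t_0$. By the rational root test, only finitely many $y_0\in\mathbb Q$ would satisfy $g(y_0)\in\mathbb Z$. This is impossible, since all but finitely many integer points of $C$ come from such $y_0$. Hence the two poles are conjugate over $\mathbb Q$, and so have the same order. Take for $\varphi$ a Möbius transformation sending $0$ and $\infty$ to them. ∎

## 3. Proof of Theorem 1

A form of degree $n$ that is not divisible by $T$ can be written as

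$$H=c\prod_{i=1}^r(X-\alpha_iT)^{e_i},\qquad c\neq0,\quad \alpha_i\in\mathbb C\text{ distinct},\quad e_1\ge\dots\ge e_r\ge1. \tag{1}$$

It is not a proper power over the algebraic closure exactly when $\gcd(e_1,\dots,e_r)=1$. By the Lemma, Theorem 1 follows from the next statement.

**Proposition.** *Let $H\in\mathbb C[T,X]$ be as in (1), with $\gcd(e_1,\dots,e_r)=1$, and let $t\in\mathbb C[z,z^{-1}]$ be balanced. If $H(t,X)-1$ is reducible over $\mathbb C(z)$, then $n\in\{2,4\}$.*

*Proof.* Reducibility gives $n\ge2$, so the gcd condition gives $e_1<n$. Let $m$ be the common order of the poles of $t$, and put
$$N=mn/e_1>m.$$

**Step 1. A factor takes monomial values.** Let $A(z,X)$ be any monic factor of $H(t,X)-1$ over $\mathbb C(z)$, of degree $d$ with $0<d<n$. Write $H(t,X)-1=cAB$. By Gauss's lemma, $A$ and $B$ have coefficients in $\mathbb C[z,z^{-1}]$. At $X=\alpha_it$ we have $cAB=-1$, so $A(z,\alpha_it)$ is a unit of this ring:

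$$A(z,\alpha_it)=c_iz^{k_i},\qquad c_i\in\mathbb C^*,\quad k_i\in\mathbb Z. \tag{2}$$

**Step 2. $t$ is a binomial, and $e_1\ge n/2=d$.** We work in the algebraically closed field of Puiseux series in $z$, where $O(z^q)$ denotes a series of order at least $q$. For nonzero series $v,w$, write
$$v\approx w\quad\text{if}\quad v/w=\gamma+O(z^N)\ \text{ for some }\gamma\in\mathbb C^*.$$
This equivalence relation respects products and quotients. Moreover, $v^\ell\approx1$ implies $v\approx1$ for every integer $\ell\ne0$, because $(1+\varepsilon)^\ell-1$ has the same order as $\varepsilon$ whenever $\varepsilon$ has positive order.

Let $tu$ be a root of $A$. Then
$$c\prod_i(u-\alpha_i)^{e_i}=t^{-n},$$
and the right side has order $mn>0$. So one difference $u-\alpha_j$ has positive order, and the others then have order $0$. The order of $u-\alpha_j$ is therefore $mn/e_j\ge N$. It follows that
$$u-\alpha_i\approx1\quad(i\ne j),\qquad\text{and hence}\qquad(u-\alpha_j)^{e_j}\approx t^{-n}.$$
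Say that this root *belongs to* $j$, and let $d_i\ge 0$ be the number of roots of $A$ that belong to $i$. Since $A(z,\alpha_it)=t^d\prod_u(\alpha_i-u)$, raising (2) to the power $e_i$ gives
$$z^{e_ik_i}\approx t^{\,de_i-nd_i}.$$
Comparing orders, and then substituting back, we obtain

$$e_ik_i=m(nd_i-de_i),\qquad (z^mt)^{nd_i-de_i}\approx1. \tag{3}$$

The integers $nd_i-de_i$ are not all zero, since otherwise $n$ would divide $\gcd(de_1,\dots,de_r)=d$. Thus **some $k_i$ is nonzero**, and $z^mt\approx1$. In other words,

$$t=az^{-m}+O(z^{N-m}),\qquad a\ne0. \tag{4}$$

As $N>m$, the only term of $t$ with exponent $\le0$ is $az^{-m}$.

Now repeat the argument with Puiseux series in $z^{-1}$. It shows that the only term of $t$ with exponent $\ge0$ is its leading term $bz^m$. It also gives $-e_ik_i=m(nd_i'-de_i)$ for certain integers $d_i'\ge0$.

Therefore $t=az^{-m}+bz^m$. By (4) we have $m\ge N-m$, that is, $e_1\ge n/2$. Adding the formulas for $e_ik_i$ and $-e_ik_i$ gives $n(d_i+d_i')=2de_i$ for all $i$. Hence $n\mid 2d$, and so $n=2d$. In summary,

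$$n=2d,\qquad e_1\ge d,\qquad d_i+d_i'=e_i. \tag{5}$$

**Step 3. The other zeros of $H$ are simple.** Rescale $z$ so that $t=a(z^m+z^{-m})$, with a new constant $a\neq0$. This does not change the exponents $k_i$.

Step 2 applies to every proper monic factor, so all such factors have degree $n/2$. Hence $A$ and $B$ are irreducible. Since $t$ is invariant under $z\mapsto z^{-1}$, the polynomial $A(z^{-1},X)$ is also a factor, and so equals $A$ or $B$. It is not $A$, by (2), because some $k_i\ne0$. Thus $B=A(z^{-1},X)$, and setting $z=1$ gives

$$H(2a,X)-1=cP^2,\qquad P=A(1,X). \tag{6}$$

So $H(2a,X)=c(P-\delta)(P+\delta)$, where $\delta^2=-1/c$. The two polynomials $P\pm\delta$ are coprime and monic of degree $d$. Their product has the root $2a\alpha_1$ with multiplicity $e_1\ge d$, so one of them is $(X-2a\alpha_1)^d$. The other differs from it by a nonzero constant, and therefore has $d$ simple roots. Thus

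$$r=d+1,\qquad e_1=d,\qquad e_2=\dots=e_{d+1}=1. \tag{7}$$

**Step 4. Count terms.** For $i\ge2$, (5) and (7) give $d_i\in\{0,1\}$, so $k_i=\pm md$ by (3). As a polynomial in $U$, $A(z,tU)$ has degree $d$ and leading coefficient $t^d$. By (2), Lagrange interpolation at the $d+1$ points $\alpha_i$ gives

$$a^d(z^m+z^{-m})^d=t^d=\sum_{i=1}^{d+1}\frac{c_i\,z^{k_i}}{\prod_{j\ne i}(\alpha_i-\alpha_j)}.$$

The left side has exactly $d+1$ nonzero terms. The right side involves only $z^{k_1}$, $z^{md}$ and $z^{-md}$. Hence $d\le2$, and $n=2d\in\{2,4\}$. ∎

This completes the proof of Theorem 1.

**Remark (the exceptions).** Equation (7) also gives the shape of the exceptional forms, as in the closing remark of [3]. For $n=2$, the form $H$ is nondegenerate. For $n=4$, the unique double root $\alpha_1$ is rational, and Step 3 gives $H=cY^2(Y^2-DT^2)$ with $Y=X-\alpha_1T$ and $c,D\in\mathbb Q^*$.

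As Müller observed, Pell's equation shows that both degrees occur. In degree $2$, take $H=X^2-2T^2$. In degree $4$, take $H=X^2(2T^2-X^2)$. Whenever $t_0^2-2s^2=1$, we have
$$H(t_0,X)-1=-(X^2+2sX-1)(X^2-2sX-1).$$

## 4. Proof of Theorem 2

Let $k=\gcd(e_1,\dots,e_r)$ in (1). By Theorem 1, it suffices to show that $k=1$. Write $H=cG^k$, where $G\in\mathbb Q[T,X]$ is monic in $X$ and is not a proper power over $\overline{\mathbb Q}$.

By hypothesis, $c$ is not a $p$-th power in $\mathbb Q$ for any prime $p\mid k$, and $c$ is not $-4$ times a fourth power if $4\mid k$. By Capelli's theorem [6, Chapter VI, Theorem 9.1], these conditions imply that $W^k-c$ is irreducible over $\mathbb Q$. Its roots $\beta$ are therefore conjugate, and
$$1-H=\prod_\beta(1-\beta G).$$

Apply the Lemma to $H-1$, obtaining $g$ and $t$. Let $A\in\mathbb Q(y)[X]$ be a monic factor of $H(g,X)-1$ with $0<\deg A<n$. The polynomials $\beta G(g,X)-1$ are pairwise coprime, so $A$ is the product of its monic greatest common divisors with them. These $k$ divisors are conjugate over $\mathbb Q$. Each therefore has degree $(\deg A)/k$, which lies strictly between $0$ and $\deg G$.

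Thus every form $\beta G$ satisfies the hypotheses of the Proposition, with the same $t$. By Step 2 we may rescale $z$, once for all $\beta$, so that $t=a(z^m+z^{-m})$. By (6), each $G(2a,X)-\beta^{-1}$ is then the square of a nonconstant polynomial in $\mathbb C[X]$.

If $k>1$, two of these squares $P^2$ and $Q^2$ differ by a nonzero constant. Then $P-Q$ and $P+Q$ are both constant, a contradiction. Hence $k=1$. ∎
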